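# Kinetic Energy of the Adiabatic Holstein Polaron and the Asymptotic Location of the Self-Trapping Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electronic kinetic energy in the ground state of the one-dimensional Holstein model at large $J/\hbar\omega$. We prove that on the infinite chain it converges, together with its derivatives in the coupling $g$, to the kinetic energy of the classical lattice polaron, and we bound the slope of the classical curve. Define the self-trapping point as the steepest point of the kinetic energy outside an arbitrarily narrow weak-coupling sector. It then satisfies $1.16<g_{ST}/\sqrt{J/\hbar\omega}<1.28$ for all sufficiently large $J/\hbar\omega$. The standard line $g_{ST}=1+\sqrt{J/\hbar\omega}$ and its limit $\lambda_c=1/2$ therefore fail in this regime, where instead $0.67<\lambda_{ST}<0.82$. Criteria based on different energies also fail to merge.

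## I. Introduction

The change from a large to a small polaron is smooth at finite phonon frequency [1]. Its location must therefore be read from a derivative of some observable, at couplings where neither weak- nor strong-coupling perturbation theory applies.

We consider one electron in the Holstein chain [2], in units $\hbar\omega=1$:

$$
\hat H=-J\sum_n a_n^\dagger(a_{n+1}+a_{n-1})+\sum_n b_n^\dagger b_n-g\sum_n a_n^\dagger a_n(b_n^\dagger+b_n). \tag{1}
$$

Here $a_n^\dagger$ and $b_n^\dagger$ create an electron and a phonon at site $n$. We write $G=g/\sqrt J$ and $\lambda=G^2/2$.

Romero, Brown and Lindenberg [3] identified self-trapping with the steepest point of the kinetic energy. From variational data with $J\le9$ they proposed $g_{ST}=1+\sqrt J$, and argued that this remains valid as $J\to\infty$, with $\lambda_{ST}\to1/2$. They later reported that criteria based on other energies cluster ever more tightly about the same line [4]. The formula also appears in the phase diagram of Barišić and Barišić [5]. Accurate numerical results come from the density matrix renormalization group [6] and from variational diagonalization with slow phonons [7]. Kalosakas, Aubry and Tsironis [8] computed the classical polaron and its normal modes across the crossover. None of these works controls derivatives of the quantum kinetic energy as $J\to\infty$.

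We obtain that control and use it to locate the transition. The semiclassical expansion follows the scheme developed for the confined Fröhlich polaron by Frank and Seiringer [9] and by Brooks and Mitrouskas [10]. The additional ingredients are a localization in phonon occupation numbers, which handles the infinite chain, and a comparison principle for the slope of the classical curve. Proofs are given in the appendices. Every decimal below is a bound obtained from the displayed formulas by elementary arithmetic.

## II. The Kinetic Energy

Let $E$ be the ground state energy at crystal momentum $\kappa=0$. The expectation of the hopping term is $E_{kin}=J\,\partial E/\partial J$.

Little of its variation occurs at weak coupling. The last two terms of (1) are together at least $-g^2$, and $E\le-2J$. Hence

$$
0\le E_{kin}+2J\le g^2. \tag{2}
$$

The sector $G\le G_0$ thus carries at most a fraction $G_0^2/2$ of the rise of $E_{kin}$ from $-2J$ to $0$.

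At larger coupling the reference problem is the classical polaron. With $(T\psi)_n=-\psi_{n+1}-\psi_{n-1}$ and $\psi$ real, put

$$
e(G)=\min_{\|\psi\|=1}\Big[\langle\psi,T\psi\rangle-G^2\sum_n\psi_n^4\Big]. \tag{3}
$$

For a minimizer $\psi$, let $R$ be the reduced resolvent of $T-2G^2\psi^2$ at its ground state. Let $B=4G^2\psi R\psi$, where $\psi$ acts by multiplication. This operator is trace class, and the classical phonon frequencies are given by $\sqrt{1-B}$.

**Proposition 1.** *For every $G>0$ the minimizer is unique up to sign and translation, it is analytic in $G$, and $\|B\|<1$.*

This is an auxiliary fact, proved in Appendix A along with the quantitative estimates that we need. The magnitude of the classical kinetic energy and its rate of decrease are

$$
k=-\langle\psi,T\psi\rangle=\tfrac12Ge'-e,\qquad \sigma=-k'=\tfrac12(e'-Ge''). \tag{4}
$$

**Theorem 1.** *As $J\to\infty$ with $G$ in a compact subset of $(0,\infty)$, there is an asymptotic series*

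$$
E\sim Je(G)+e_1(G)+J^{-1}e_2(G)+\cdots,\qquad e_1=\tfrac12\operatorname{Tr}\big(\sqrt{1-B}-1\big),
$$

*which may be differentiated any number of times in $g$ and $J$. Moreover, for each $G_0>0$, uniformly in $g\ge G_0\sqrt J$,*

$$
\frac{\partial E_{kin}}{\partial g}=\sqrt J\,\sigma(G)+O(J/g^3). \tag{5}
$$

The proof is in Appendix C. Its main point is the convergence of derivatives. Convergence of $E/J$ alone would allow narrow steps in $E_{kin}$, and these would move its steepest point.

## III. The Self-Trapping Line

Fix any $G_0\in(0,1)$, however small. Using the criterion of Ref. [3], we let $g_{ST}$ be any point at which $\partial E_{kin}/\partial g$ is largest on $g\ge G_0\sqrt J$. The classical input, proved in Appendix B, is the following.

**Proposition 2.** *One has $\sigma<3.54$ for $G\le1.16$ and for $G\ge1.28$, whereas $\max\sigma>3.56$.*

Since $\sigma$ is analytic and not constant, its maximizers form a finite set $\mathcal G\subset(1.16,1.28)$.

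**Theorem 2.** *For all sufficiently large $J$, the point $g_{ST}$ exists, is an inflection point of $E_{kin}$, and satisfies*

$$
1.16\sqrt J<g_{ST}<1.28\sqrt J,\qquad 0.67<\lambda_{ST}<0.82. \tag{6}
$$

*The distance from $g_{ST}/\sqrt J$ to $\mathcal G$ tends to zero.*

*Proof.* By (5), $J^{-1/2}\partial_gE_{kin}\to\sigma$ uniformly on $G\ge G_0$. Outside any neighborhood of $\mathcal G$, the function $\sigma$ stays below its maximum by a positive amount. For large $J$ the maximum of $\partial_gE_{kin}$ is therefore attained inside that neighborhood, at an interior point. ∎

On the empirical line, $G=1+J^{-1/2}\to1$. For large $J$ that line is therefore not the steepest point of the kinetic energy, whatever happens below the cutoff $G_0$. It misses $g_{ST}$ by more than $0.16\sqrt J-1$. This does not conflict with the data of Ref. [3], because $1+\sqrt J$ exceeds $1.28\sqrt J$ for all $J\le12$ and the leading term does not yet dominate.

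Theorem 1 also settles how the criteria of Ref. [4] compare.

- **Total energy.** Equation (4) gives $\sigma'=-Ge'''/2$. The criterion $\partial_g^3E=0$ thus has solutions approaching each point of $\mathcal G$.
- **Interaction and phonon energies.** These are $E_{int}=g\,\partial_gE\sim JGe'$ and $E_{ph}=E-E_{kin}-E_{int}\sim-JGe'/2$. On $\mathcal G$ we have $e'''=0$ and $-e''=(2\sigma-e')/G>5$. Hence $\partial_g^2E_{ph}>5$ and $\partial_g^2E_{int}<-10$ within a distance $c\sqrt J$ of $g_{ST}$, for some $c>0$ and large $J$.

The inflection points of $E_{ph}$ and $E_{int}$ consequently recede from that of $E_{kin}$ at least as fast as $\sqrt J$. No single line describes all of these energies in the adiabatic limit.

Some questions remain. We have not made the threshold in $J$ explicit, and we say nothing about criteria based on the effective mass. Below $G_0$ we bound the total change of $E_{kin}$, but not its pointwise slope. We have also not proved that $\mathcal G$ is a single point $G_c$ with $\sigma''(G_c)\ne0$. If it is, Theorem 1 and the implicit function theorem give

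$$
g_{ST}^2=G_c^2J+\frac{G\,(Ge_1')''}{\sigma''}\bigg|_{G_c}+O(J^{-1}).
$$

## Appendix A: The Classical Polaron

### 1. Shape of the minimizer

Existence is known [11], but we also need compactness. For $t\ge0$ and $f>0$, consider $t\sum(\psi_{n+1}-\psi_n)^2-f^2\sum\psi_n^4$. Broad trial states show that its infimum $\tilde e$ at unit norm is negative. A minimizing sequence therefore has, after translation, a nonzero weak limit of squared norm $\nu\le1$. The energy splits between the limit and the remainder, and scaling gives $\tilde e\ge[\nu^2+(1-\nu)^2]\tilde e$. Thus $\nu=1$ and the convergence is strong. The same argument applies along convergent sequences of $(t,f)$.

A minimizer of (3) can be taken positive. Then $u=\sqrt2\,G\psi$ decays exponentially and solves

$$
u_{n+1}+u_{n-1}+u_n^3=\mu u_n,\qquad \mu>2,\qquad M:=\sum u_n^2=2G^2. \tag{A1}
$$

We use Fourier rearrangement, as in Ref. [12]. The quartic term is the integral of $\prod_{i=1}^4\hat\psi(\xi_i)$ over $\sum\xi_i=0$ modulo $2\pi$. Replacing $\hat\psi$ by $|\hat\psi|$ therefore produces an even minimizer. For this minimizer $(\mu-2\cos\xi)\hat u=\hat u*\hat u*\hat u$. The open set $\{\hat u>0\}$ is then closed under triple sums, so it is the whole circle. Equality in the rearrangement forces the phase of $\hat\psi$ to be a character. After translation, then, $u$ is even, $\hat u>0$, and $u_0>u_n$ for $n\ne0$.

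Sorting each half of $u$ into decreasing order does not increase $\sum(u_{n+1}-u_n)^2$ (compare Ref. [13]). The sorted minimizer has the same $u_0$ and $\mu$, and these two numbers determine an even solution of (A1). Hence $u_0>u_1\ge u_2\ge\cdots$. We call any positive, even, square-summable solution with this ordering a *soliton*.

Let $L_+=\mu+T-3u^2$. If $v$ is odd and $\hat v=i\gamma\hat u$, then (A1) and symmetrization give

$$
\langle v,L_+v\rangle=\frac14\int_{\sum\xi_i=0}\Big(\sum_i\gamma(\xi_i)\Big)^2\prod_i\hat u(\xi_i). \tag{A2}
$$

If this vanishes, integrating $\sum_i\gamma(\xi_i)=0$ over two variables gives $\gamma=0$. So for a minimizer, $L_+$ has no odd zero mode.

### 2. Inequalities for successive ratios

For any soliton define

$$
y_n=u_n^2,\quad c_n=u_nu_{n+1},\quad r_n=\frac{u_{n+1}}{u_n},\quad s_n=r_n^2,\quad d_n=1-\frac{r_n}{r_{n-1}},\quad w=s_0.
$$

Note that $d_0=1-w$. Let $x\in(0,1)$ solve $x+1/x=\mu$, so that $r_n\to x$, and put $m=\mu/\sqrt{\mu^2-4}$. At a fixed $n\ge0$ we abbreviate $s=s_n$, $d=d_n$ and $d'=d_{n+1}$.

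With $\ell_n=\mu-r_n-1/r_n$, Eq. (A1) gives $d=c_n-r_n\ell_n$ and $d'=c_n-\ell_n/r_n$. Therefore

$$
(1-s)c_n=d-sd'. \tag{A3}
$$

Multiplying (A1) at site $j$ by $u_{j-1}-u_{j+1}$ and summing gives

$$
c_n\ell_n=\sum_{j>n}y_j(c_{j-1}-c_j)=\sum_{j>n}\frac{c_{j-1}^2-c_j^2}{\mu-y_j}.
$$

Thus $\ell_n$ is the mean of $y_j$ under a probability distribution on $j>n$ with tails $c_j/c_n$. Likewise, $\ell_n/c_n$ is the mean of $(\mu-y_j)^{-1}$ under the distribution with the smaller tails $(c_j/c_n)^2$. Since $y_j$ decreases, Jensen's inequality yields

$$
(\mu-\ell_n)^{-1}\le\ell_n/c_n\le(\mu-y_{n+1})^{-1}.
$$

With $\rho=r_nr_{n+1}=s(1-d')$, this reads

$$
\frac{\rho}{1+\rho}\le\frac{d'}{c_n}\le\frac{s}{1+s}. \tag{A4}
$$

Put $\theta_n=d'/(sd)$. Combining (A3) and (A4) gives

$$
0<\theta_n\le1,\qquad 1-\theta_n\le d'(1-\theta_ns). \tag{A5}
$$

In particular, $s_n$ and $d_n$ decrease, $s_n\le(1-d_n)^{2n+1}$, and $d_n\le1/4$ for $n\ge1$.

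At the center, writing $\theta=\theta_0$, we have

$$
d_1=\theta w(1-w),\quad s_1=w(1-d_1)^2,\quad c_0=1-\theta w^2,\quad \mu\sqrt w=1+2w-\theta w^2. \tag{A6}
$$

Now (A5) becomes $1-\theta\le\theta w(1-w)(1-\theta w)$, which implies

$$
\theta\ge\frac{3+w}{4},\qquad \frac1\theta\le1+w(1-w)\big(1-\tfrac34w\big). \tag{A7}
$$

### 3. A comparison principle

For $n\ge1$ define

$$
\alpha=d(2-d)-sd'(2-d'),\qquad \beta=d(2-d)+s^2d'(2-d')-2sc_n.
$$

**Lemma.** *Let $Z_0>0$ and $Z_n=1+s_{n-1}Z_{n-1}+\tau_n$ for $n\ge1$, where the $\tau_n\ge0$ are summable. Suppose that*

$$
(1-2w+2w^2+2\theta w^3)Z_0-s_1Z_1\ge1-w, \tag{i}
$$

$$
(1-d)^2\tau_n-s(1-d')^2\tau_{n+1}\ge\alpha-\beta Z_n\qquad(n\ge1). \tag{ii}
$$

*Then $L_+$ is invertible on even sequences. Along the resulting local branch, with dots denoting $d/d\mu$, one has $\dot r_n\le0$, $\dot r_0<0$, and*

$$
\dot M\ge1+2m-2Z_0-2\sum_{n\ge1}\tau_n. \tag{A8}
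$$

*Proof.* Let $v\in\ell^2$ be even with $L_+v=-au$, where $a\in\{0,1\}$. Let $\zeta_n$ be the variation of $1/r_n$ in the direction $v$. Summation by parts gives

$$
y_{n+1}\zeta_n=\sum_{j>n}y_j(a-2u_jv_j).
$$

So $\zeta_n$ is bounded and tends to $a/(1-x^2)$. Varying the relations $y_n=\mu-r_n-1/r_{n-1}$ and $y_{n+1}=s_ny_n$ gives

$$
(\mathcal A\zeta)_n:=(1+s_n^2-2s_nc_n)\zeta_n-s_{n+1}\zeta_{n+1}-s_n\zeta_{n-1}=a(1-s_n),
$$

with $\zeta_{-1}=-w\zeta_0$. Conditions (i) and (ii) say exactly that $(\mathcal AZ)_n\ge1-s_n$ for $n\ge0$.

The off-diagonal entries of $\mathcal A$ are nonpositive. Hence any bounded $\zeta$ with $\mathcal A\zeta\le0$ satisfies $\zeta\le0$. Otherwise $b=\sup\zeta_n/Z_n>0$, and at indices approaching the supremum we would have $(\mathcal A\zeta)_n\ge b(1-w)-o(1)$.

For $a=0$ it follows that $\zeta=0$, so $v$ is a multiple of $u$. Since $L_+u=-2u^3$, this forces $v=0$. The operator $L_+$ is Fredholm, so it is invertible on even sequences.

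For $a=1$ we obtain $0\le\zeta\le Z$, and the equation at $n=0$ gives $\zeta_0>0$. Summing $\dot y_n=1+s_n\zeta_n-\zeta_{n-1}$ gives

$$
\dot M=m+2\sum_{n\ge0}[1-(1-s_n)\zeta_n].
$$

Replace $\zeta_n$ by $Z_n$. The summand becomes $Z_{n+1}-Z_n-\tau_{n+1}$, and $2Z_n\to1+m$. This proves (A8). ∎

To apply the lemma we estimate $\alpha$ and $\beta$. By (A3),

$$
\frac\alpha d=2-d-s^2\theta_n(2-d'),\qquad \frac\beta d=2-d+s^3\theta_n(2-d')-2s\frac{1-\theta_ns^2}{1-s}.
$$

By (A5),

$$
2-sd-2(1-\theta_n)\le\theta_n(2-d')\le2-sd,\qquad 1-\theta_n\le\frac{(1-s)sd}{1-s^2d}.
$$

Using also $d\le\min(1/4,1-s)$, we find

$$
\begin{aligned}
&0<(1-s)(2+2s-3d)\le\alpha/d\le2(1-s^2)-d(1-3s^3),\\
&\beta/d\ge2(1+s)(1-s)^2-d\min\{1+5s^4,\ (1+s^2)^2\}.
\end{aligned} \tag{A9}
$$

**Tail rule.** *If $s_{n-1}\le3/5$ and $(1-s_{n-1})Z_{n-1}\ge1$, then the choice $\tau_j=0$ for all $j\ge n$ satisfies (ii) for all $j\ge n$.*

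Indeed, $Z_n\ge(1-s_{n-1})^{-1}\ge(1-s_n)^{-1}$, so the hypotheses propagate. Since $1-s_{n-1}\le1-s-2sd$, Eq. (A9) gives

$$
\beta-\alpha(1-s_{n-1})\ge sd^2(3-2d-7s^2-2s^3).
$$

The right side is nonnegative because $s\le\frac35(1-d)^2$.

### 4. Comparison sequences for every soliton

Put $t_n=(1-d_n)^{-2}$. We make the following choices.

| Row | $w$ | $\theta\ge$ | $s_1\le$ | $Z_0$ | $\tau_n$ | $\dot M\ge$ |
|---|---|---|---|---|---|---|
| A | $(0,0.175]$ | 0.88 | $w(1-1.3w)$ | $1+2.18w$ | 0 | $1-0.36w-4w^2$ |
| B | $[0.175,0.45]$ | 0.85 | $w(1-0.8w)$ | 1.75 | 0 | 0.08 |
| C | $[0.45,0.62]$ | 0.86 | $0.62w$ | 1.55 | 0 | 1.07 |
| D | $[0.62,0.8]$ | 0.90 | $1.12w-0.309$ | 1.25 | $0.55w\,\delta_{n1}$ | 1.21 |
| E | $[0.8,0.86]$ | 0.95 | 0.675 | 1 | $t_n-1$ | 1.24 |
| F | $[0.86,1)$ | 0.965 | 1 | 1 | $2(t_n-1)$ | 1.18 |

The bounds on $\theta$ and $s_1$ follow from (A6) and (A7). For $s_1$ in row C, use $\theta\ge(3+w)/4$. In rows B–D, convexity reduces the check on $s_1$ to the endpoints.

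*Condition (i).* In rows A–D, the left side minus the right side is at least, respectively,

$$
\begin{aligned}
&w(0.18-2.06w+5.24w^2+6.67w^3),\\
&0.75-3.5w+2.55w^2+4.375w^3,\\
&0.55-2.72w+2.139w^2+2.666w^3,\\
&0.559-2.0638w+0.484w^2+2.25w^3.
\end{aligned}
$$

In the first two cubics, bound $w^3$ below by its tangent at $0.15$ and $0.35$, respectively. The resulting quadratics have negative discriminant. The last two cubics are positive at the left endpoint and increasing. In rows E and F, condition (i) holds because $2(\theta w^2+w-1)$ exceeds $s_1$ and $1$, respectively.

*Condition (ii), rows A–D.* The tail rule applies from $n=1$ in row A and from $n=2$ in rows B–D. For $n=1$ in rows B–D we use the following consequence of (A9):

$$
\frac{\alpha-\beta Z}{d}\le d[(1+5s^4)Z-1+3s^3]-2(1-s^2)[(1-s)Z-1]. \tag{A10}
$$

In rows B and C we have $Z_1\ge1+bs$, with $b=2$, $s\le0.29$ and $b=2.5$, $s\le0.385$, respectively. As $d\le1/4$ and $\alpha>0$, it suffices that

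$$
8(1-s^2)(b-1-bs)\ge b+3s^2+5s^3+5bs^4.
$$

This holds at the largest allowed $s$, and hence throughout.

In row D we have $Z_1=1+1.8w\le2.44$, $(1-s)Z_1\ge1$, $d\le0.2356$ and $s\le0.587$. Then (A10) gives $(\alpha-\beta Z_1)/(1-d)^2<0.334$, while $\tau_1\ge0.341$.

*Condition (ii), rows E and F.* The left side of (ii) equals $\alpha$ in row E and $2\alpha$ in row F. By (A9), $\beta\ge0$ whenever $s\le0.675$ and $d\le0.16$. This disposes of row E, and of the indices in row F with $s\le0.675$.

For the remaining indices, $d\le0.1204$ and $\tau_n\le0.585$. Hence $Z_n\le0.862(2n+1)$, and

$$
dZ_n\le-0.862\ln s\le0.862(1-s)/s.
$$

By (A9), $\alpha+\beta Z_n\ge0$ then follows from

$$
2+1.638/s\ge0.862(s+1/s)^2.
$$

This holds at $s=0.675$ and at $s=1$, and between them by convexity in $1/s$.

*The last column.* In row A, Eq. (A7) gives $\theta\ge1-w$, and so

$$
\mu\sqrt w\,\sqrt{1-2w^2+w^3}\le(1+2w-w^2+w^3)(1-w^2+\tfrac12w^3)\le1+2w-2w^2.
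$$

This is equivalent to $m\ge1+2w-2w^2$.

In rows B–F, the upper bound on $\mu$ from (A6) decreases with $w$. The left endpoints give $m\ge1.29$, $1.589$, $1.799$, $2.272$ and $2.622$, respectively.

Finally, (A6) and (A7) give $\mu\sqrt w\le2.012$. Therefore

$$
\prod_{n\ge1}t_n=\frac{w}{x^2}\le\Big(1.006+\sqrt{1.006^2-w}\Big)^2,
$$

which is below $2.151$ in row E and below $1.949$ in row F. Thus $\sum\tau_n\le1.151$ in row E. In row F, the inequality $2(t_n-1)\le(t_1+1)\ln t_n$ gives $\sum\tau_n\le1.53$. Substitution in (A8) completes the table.

### 5. Proof of Proposition 1

Every soliton lies on a local analytic branch with $\dot M>0$. Nearby solutions are again solitons. They are positive because they remain ground states of $T-u^2$. They decrease by continuity at finitely many sites, and by convexity in the tail, where $y_n<\mu-2$.

As $\mu$ increases, the ratios $r_n$ decrease and $\mu-2\le y_0\le\mu$. The branch therefore continues to $\mu=\infty$. There (A6) gives $w\to0$ and $u/\sqrt\mu\to\delta_{n0}$, and the implicit function theorem allows only one branch.

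So all solitons lie on a single branch, along which $G$ increases and $w$ decreases. This proves uniqueness and analyticity. The branch covers every $w\in(0,1)$, since $G\to0$ forces $y_0\to0$.

Minimality gives $L_+\ge0$ on $u^\perp$, which is equivalent to $B\le1$. If $B$ had the eigenvalue $1$, some nonzero $v\perp u$ would satisfy $L_+v\in\mathbb Ru$. Its odd part vanishes by (A2). Its even part is a multiple of $\dot u$, which contradicts $2\langle u,\dot u\rangle=\dot M>0$. ∎

## Appendix B: The Slope of the Classical Curve

Let $\Sigma=\sum\psi_n^4$. It is nondecreasing in $G$, because $e$ is concave in $G^2$ with derivative $-\Sigma$. Equation (A1) gives $k=\mu-M\Sigma$. Pairing $L_+\dot u=-u$ with $L_+u=-2u^3$ gives $d(M^2\Sigma)/d\mu=2M$. Hence

$$
\sigma=4G\big(1/\dot M-\Sigma\big). \tag{B1}
$$

Introduce

$$
W=1+2w(1+s_1+s_1s_2+\cdots),\qquad W_2=1+2w^2(1+s_1^2+s_1^2s_2^2+\cdots).
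$$

With $y_0=(1-\theta w^2)/\sqrt w$, we have

$$
G^2=\tfrac12y_0W,\qquad \Sigma=W_2/W^2,\qquad k=2\sqrt w+y_0(1-W_2/W). \tag{B2}
$$

Both series are bounded by geometric ones, since $x^2\le s_n\le s_1$ for $n\ge2$.

Equations (A3) and (A4) at $n=1$, together with $d_2\le s_1d_1$, give

$$
1-s_1^3d_1\le\frac{\theta(1-w)(q^{-1}+wq)}{1-\theta w^2}\le1,\qquad q=1-\theta w(1-w).
$$

The middle expression increases with $\theta$. We bound the left side using $0.85\le\theta\le1$. This encloses $\theta$, and (B2) then gives the following values.

| $w$ | $\theta\in$ | $G$ | $k$ |
|---|---|---|---|
| 0.22 | $[0.895,0.897]$ | $<1.2461$ | $<1.5050$ |
| 0.32 | $[0.890,0.892]$ | $>1.2036$ | $>1.6565$ |
| 0.45 | $[0.900,0.907]$ | $\in(1.16,1.17)$ | not needed |

By the mean value theorem, the first two rows yield

$$
\max\sigma>\frac{0.1515}{0.0425}>3.56.
$$

*Strong-coupling side.* In row A we have $W\le\bar W:=1+2.32w$. Thus

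$$
\sigma\le4\sqrt{\tfrac12(1-0.88w^2)\bar W}\;w^{-1/4}\left[\frac1{1-0.36w-4w^2}-\frac{1+2w^2}{\bar W^2}\right].
$$

The square root increases with $w$. Add and subtract $1$ inside the bracket. Each of the two resulting terms, multiplied by $w^{-1/4}$, also increases on $(0,0.175]$. Evaluation at $w=0.175$ therefore gives $\sigma<3.54$ throughout row A. At that endpoint, (B2) gives $G<1.28$.

*Weak-coupling side.* For $w\ge0.45$ we have $G<1.17$. Equation (B2) gives $\Sigma>0.194$ at $w=0.62$. At $w=0.8$ it gives $\Sigma>0.095$ and $G<1.03$. By monotonicity and (B1), $\sigma$ is bounded in row C, row D and rows E–F by

$$
4.68\Big(\frac1{1.07}-0.194\Big),\qquad 4.68\Big(\frac1{1.21}-0.095\Big),\qquad \frac{4.12}{1.18},
$$

respectively. All three numbers are below $3.5$. This proves Proposition 2. ∎

## Appendix C: The Quantum Problem

Let $X$ be the electron position and $\mathcal N$ the phonon number. Consider

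$$
H=tT+h\mathcal N-f\sqrt h\,(b_X+b_X^\dagger),
$$

with $z=(t,f)$ in a compact subset of $\{t\ge0,\ f>0\}$. Write $\mathsf E(z,h)$ for its ground state energy at $\kappa=0$. We show that for every $N$,

$$
\mathsf E=\sum_{j<N}h^je_j(z)+O(h^N) \tag{C1}
$$

as $h\to0$, uniformly in $z$ and with all $z$-derivatives.

Here $e_0=t\,e(f/\sqrt t)$, and $\psi$ denotes the centered minimizer. Proposition 1 extends to $t=0$, where $\psi_n=\delta_{n0}$ and $B=0$, by compactness and the implicit function theorem. Put $\varphi=f\psi^2$.

### 1. Localization

Use the basis $|X,\mathbf n\rangle$ of phonon occupation numbers, and put $\phi_j=\sqrt{hn_j}$. States with $\kappa=0$ are translation-invariant functions of these labels, normed over one representative of each orbit.

Since $b+b^\dagger\le\sqrt n+\sqrt{n+1}\le2\sqrt n+1$,

$$
H\ge tT+\|\phi\|^2-2f\phi_X-f\sqrt h. \tag{C2}
$$

In a normalized real electron state $\psi'$, the first three terms equal

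$$
t\langle\psi',T\psi'\rangle-f^2\sum_n\psi_n'^4+\|\phi-f\psi'^2\|^2.
$$

By compactness and uniqueness, this exceeds $e_0$ by some $c_\delta>0$ unless $\phi$ lies within $\delta/2$ of a translate of $\varphi$.

Take $\delta$ so small that the $\delta$-balls around these translates are well separated. Let $\chi=\cos\Theta(\|\phi-\varphi\|/\delta)$, where $\Theta$ is Lipschitz, equal to $0$ on $[0,\frac12]$, and equal to $\pi/2$ on $[1,\infty)$. Complete the translates of $\chi$ to a quadratic partition of unity with one more function, $\chi_\infty$.

Only the coupling term changes $\mathbf n$. Its matrix element is $f\sqrt{h(n_X+1)}$, and it moves $\phi$ by at most $\sqrt{h/(n_X+1)}$. The IMS localization error is therefore $O(h^{3/2}/\delta^2)$. For $\Psi$ with $\kappa=0$, this gives

$$
\langle\Psi,H\Psi\rangle\ge\langle\chi\Psi,H\chi\Psi\rangle+(e_0+c_\delta-f\sqrt h)\|\chi_\infty\Psi\|^2-C_\delta h^{3/2}\|\Psi\|^2. \tag{C3}
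$$

Here $\chi\Psi$ is regarded as a vector in the full Hilbert space, and $\|\chi\Psi\|^2+\|\chi_\infty\Psi\|^2=\|\Psi\|^2$.

### 2. The gap

Let $\tilde b_j=b_j-\varphi_j/\sqrt h$, with number operator $\tilde{\mathcal N}$, and let $\Phi_j=\tilde b_j+\tilde b_j^\dagger$. Then

$$
H=e_0+L+h\tilde{\mathcal N}-\sqrt h\,V,\qquad V=f\Big(\Phi_X-\sum_j\psi_j^2\Phi_j\Big). \tag{C4}
$$

The electron operator $L=tT-2f\varphi+\|\varphi\|^2-e_0$ is nonnegative, annihilates $\psi$, and has a uniform gap above zero. Put $\Pi=|\psi\rangle\langle\psi|$, $Q=1-\Pi$ and $R=L^{-1}Q$. Then $\Pi V\Pi=0$.

On the range of $\Pi$, define

$$
H_B=\tilde{\mathcal N}-\Pi VRV\Pi=\tilde{\mathcal N}-\tfrac14\sum_{i,j}B_{ij}\Phi_i\Phi_j.
$$

As $B$ is trace class and $\|B\|<1$, a Bogoliubov transformation turns $H_B$ into $e_1+d\Gamma(\sqrt{1-B})$. In particular, $H_B$ has a uniform gap.

Suppose that $\Psi$ is supported where $\|\phi-\varphi\|\le\delta$. So is $Q\Psi$. Apply (C2) to the $QQ$ block and (C4) to the other blocks. For $h\le\delta^2$ and a suitable $\eta=C\delta$, completing the square gives

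$$
\langle\Psi,(H-e_0)\Psi\rangle\ge h\Big\langle\Pi\Psi,\Big[\tilde{\mathcal N}-\frac{VRV}{1-2\eta}\Big]\Pi\Psi\Big\rangle+\eta\langle Q\Psi,LQ\Psi\rangle.
$$

On the range of $\Pi$, the bracket is $H_B$ with $B$ replaced by $B/(1-2\eta)$. Its lowest eigenvalue is $e_1+O(\eta)$, and its gap is uniform.

Fix $\delta$ small, and then take $h$ small. By (C3) and the min–max principle, the $\kappa=0$ spectrum below $e_0+h(e_1+c)$ consists of at most one simple eigenvalue, for some $c>0$.

### 3. The series

Insert the formal series $\Psi=\sum_{j\ge0}h^{j/2}\Psi_j$ and $\mathsf E-e_0=\sum_{j\ge2}h^{j/2}E_j$ into (C4). Take $\Psi_0$ to be the ground state of $H_B$, and $E_2=e_1$. The $Q$ component of the eigenvalue equation is

$$
Q\Psi_j=R\Big[V\Psi_{j-1}-\tilde{\mathcal N}\Psi_{j-2}+\sum_{i\ge2}E_i\Psi_{j-i}\Big].
$$

Substitute this, at order $j+1$, into the $\Pi$ component at order $j+2$. For $j\ge1$ the result is

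$$
(H_B-e_1)\Pi\Psi_j=E_{j+2}\Psi_0+\text{terms already determined}.
$$

Solvability fixes $E_{j+2}$, and the reduced resolvent of $H_B$ fixes $\Pi\Psi_j\perp\Psi_0$. Each $\Psi_j$ contains finitely many Bogoliubov quanta. Each $E_j$ is smooth in $z$, and the odd ones vanish by phonon parity. Truncation gives approximate eigenvectors with residual $O(h^N)$ for any $N$.

These vectors are concentrated where $\chi=1$. To see this, for a set of sites $S$ put

$$
Y_S=\sum_{j\in S}(\phi_j^2-\varphi_j^2)=h\sum_{j\in S}\tilde b_j^\dagger\tilde b_j+\sqrt h\sum_{j\in S}\varphi_j\Phi_j.
$$

All moments of $\tilde{\mathcal N}$ in each $\Psi_i$ are bounded, so $\|Y_S^p\Psi_i\|=O(h^{p/2})$ for every $p$. Moreover,

$$
\|\phi-\varphi\|^2\le\sum_{|j|\le n_0}|Y_{\{j\}}|+|Y_{\{|j|>n_0\}}|+2\sum_{|j|>n_0}\varphi_j^2.
$$

Fix $n_0$ large. Chebyshev's inequality shows that the part of $\Psi_i$ with $\|\phi-\varphi\|\ge\delta/4$ is smaller than every power of $h$.

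The commutator $[H,\chi]$ is bounded and, for small $h$, acts only on that part. We may therefore multiply by $\chi$ and sum over translations without spoiling the residual. The result is an approximate eigenvector with $\kappa=0$. Together with Step 2, this proves (C1) without derivatives. It also shows that $\mathsf E$ is a simple eigenvalue, isolated by a gap of order at least $h$.

### 4. Derivatives

A complex change $\Delta z$ adds an operator bounded by $C|\Delta z|$ relative to $H+C$. By the gap, $\mathsf E$ is analytic and bounded for $|\Delta z|\le ch$. Cauchy's estimate gives $\partial_z^j\mathsf E=O(h^{-j})$.

Let $\mathcal R_N$ be the remainder in (C1). Finite differences with step $\varepsilon$, taken one-sided at $t=0$, give

$$
|\partial_z^j\mathcal R_N|\le C\big(\varepsilon^{-j}h^N+\varepsilon h^{-j-1}\big).
$$

Choose $\varepsilon=h^K$, with $K$ and then $N$ large. The right side is then smaller than any prescribed power of $h$. Since the coefficients $e_j$ are smooth, (C1) holds with all derivatives.

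To obtain the series in Theorem 1, fix $J_0$ and note that $\hat H/J_0$ corresponds to $(t,f,h)=(J/J_0,\ g/\sqrt{J_0},\ 1/J_0)$.

To obtain (5), divide $\hat H$ by $g^2$ instead. Then $t=G^{-2}\in[0,G_0^{-2}]$, $f=1$ and $h=g^{-2}$, so that

$$
\partial_gE_{kin}=\frac Jg\,\partial_t\partial_f\mathsf E=\frac Jg\Big[\frac{\sigma(G)}{\sqrt t}+O(g^{-2})\Big].
$$

This is (5). ∎
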